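\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofof}[1]{\bigskip\noindent{\sc Proof of #1.\ }}
\newcommand{\proof}{\medskip\noindent{\sc Proof.\ }}
\newcommand{\qed}{\ $\square$\bigskip}

\title{Stieltjes functions and complete monotonicity\\ on symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be an irreducible symmetric cone with rank $r$, Peirce constant $d$
and determinant $\Delta$. We prove that if $f$ is a Stieltjes function and
$\varphi(x)=xf(x)$, then $\Delta^{-(r-1)d/2}\,G\circ\varphi$ is completely
monotone on $\Omega$ whenever $G$ is. The exponent is optimal for every
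nonaffine $\varphi$, and the property characterizes Stieltjes functions.
We also extend Gindikin's theorem from a single power of $\Delta$ to arbitrary
ordered products: for $T_1<\dots<T_N$ and $a_j\ge0$, the function
$\prod_j\Delta(X+T_j)^{-a_j}$ is completely monotone exactly when all the
partial sums $a_1+\dots+a_j$ lie in the Wallach set. Finally, we show that
Widder's inequalities of order at most $r$ are equivalent to a complete
monotonicity property on $r\times r$ complex hermitian matrices, and to a
total positivity property of order $r$.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
26A48 (Primary); 15B48, 17C20, 41A21, 43A85, 44A10, 60E10 (Secondary).

\bigskip\bigskip

The {\em Stieltjes functions}\/ are the functions on $(0,\infty)$ of the form
\begin{equation}
  f(x)\;=\;C+\int_{[0,\infty)}\frac{d\rho(t)}{x+t}\,,
  \label{stieltjes}
\end{equation}
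where $C\ge0$ and $\rho$ is a nonnegative measure with
$\int d\rho(t)/(1+t)<\infty$. Widder \cite{Widder38} showed that these are
precisely the smooth functions for which
\begin{equation}
  F_{n,k}(x)\;:=\;(-1)^n\,\frac{d^{n+k}}{dx^{n+k}}\bigl[x^kf(x)\bigr]\;\ge\;0
  \qquad (x>0)
  \label{widder}
\end{equation}
for all $n,k\ge0$. Sokal \cite{Sokal} gave a short proof by recognizing the
$F_{n,k}(x)$ as finite differences of the Taylor coefficients of $f$ at $x$.

The first two layers of \eqref{widder} have a classical meaning. Write
\[
  \varphi(x)\;=\;xf(x)
\]
throughout. For $f>0$, the inequalities with $k\le1$ say that $\varphi$ is a
Bernstein function. Equivalently, $G\circ\varphi$ is completely monotone
whenever $G$ is; this is the basis of Bochner's subordination
\cite[Chapter~3]{SSV}. We shall see that the other layers acquire a meaning of
the same kind when $x$ is replaced by a matrix.

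Let $V$ be a simple Euclidean Jordan algebra \cite{FK} with rank $r$, Peirce
constant $d$, unit $I$, determinant $\Delta$, inner product
$\ip XY=\tr(XY)$ and open positive cone $\Omega$. The main examples are the
$r\times r$ hermitian matrices over the reals, complexes or quaternions
($d=1,2,4$), with $\Omega$ the positive-definite matrices. The Lorentz cone in
$\R^{d+2}$ is the case $r=2$. We write $X<X'$ when $X'-X\in\Omega$, and we apply
scalar functions to elements of $V$ by the spectral theorem. A smooth function
$\Phi$ on a translate of $\Omega$ is {\em completely monotone}\/ if
$(-1)^kD_{Y_1}\cdots D_{Y_k}\Phi\ge0$ for all $k\ge0$ and all directions
$Y_1,\dots,Y_k\in\Omega$. The basic result about such functions is the
following.

\begin{theorem}[Gindikin \cite{Gindikin}; see {\cite[Chapter~VII]{FK}}, \cite{ScottSokal}]
\label{gindikin}
The function $\Delta^{-\alpha}$ is completely monotone on $\Omega$ if and only if
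$\alpha$ belongs to the Wallach set
\[
  \W_r\;=\;\Bigl\{0,\tfrac d2,\dots,(r-1)\tfrac d2\Bigr\}\,\cup\,
           \Bigl((r-1)\tfrac d2,\,\infty\Bigr).
\]
\end{theorem}

The gaps in $\W_r$ obstruct subordination as soon as $r\ge2$. For example,
$\varphi(x)=\log(1+x)$ and $G(X)=e^{-s\tr X}$ give
$G(\varphi(X))=\Delta(I+X)^{-s}$, which is not completely monotone for small
$s>0$. A single atom of $\rho$ at $t$ can be compensated by the factor
$\Delta(X+tI)^{-(r-1)d/2}$; this expresses the existence of the noncentral
Wishart distribution \cite{CKMT,LetacMassam,Mayerhofer}. But compensating each
atom separately costs a total exponent that grows with the number of atoms, and
gives nothing for a general $\rho$. Our first result is that one factor suffices
for the whole measure.

\begin{theorem}
\label{subordination}
Let $f\colon(0,\infty)\to(0,\infty)$. The following are equivalent:
\begin{itemize}
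\item[(a)] $f$ is a Stieltjes function.
\item[(b)] For every $\Omega$, every $\alpha\ge(r-1)d/2$ and every completely
  monotone $G$ on $\Omega$, the function
  \begin{equation}
    \Delta(X)^{-\alpha}\,G(\varphi(X))
    \label{composite}
  \end{equation}
  is completely monotone on $\Omega$.
\item[(c)] For every $r$ there is a real $\alpha$ such that, on the real symmetric
  positive-definite $r\times r$ matrices, \eqref{composite} is completely monotone
  whenever $G$ is.
\end{itemize}
The bound in {\rm(b)} is optimal for each $\Omega$ and each Stieltjes function $f$
with $\varphi$ not affine: if $\Delta(X)^{-\alpha}e^{-s\tr\varphi(X)}$ is
completely monotone for all $s>0$, then $\alpha\ge(r-1)d/2$.
\end{theorem}

The same mechanism extends Theorem~\ref{gindikin} to finite and continuous
products of determinants, again with a necessary and sufficient condition.

\begin{theorem}
\label{chains}
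{\rm(i)} Let $T_1<\dots<T_N$ be elements of $V$, not necessarily commuting, and let
$a_1,\dots,a_N\ge0$. Then
\[
  \prod_{j=1}^N\Delta(X+T_j)^{-a_j}
\]
is completely monotone on $\Omega-T_1$ if and only if
$a_1+\dots+a_j\in\W_r$ for every $j$.

{\rm(ii)} Let $g>0$ be a function on $(0,\infty)$ such that $-g'/g$ is the Stieltjes
function \eqref{stieltjes}. Then $\Delta(g(X))$ is completely monotone on $\Omega$
if and only if $\rho([0,t])\in\W_r$ for every $t\ge0$.
\end{theorem}

Theorem~\ref{subordination} uses all ranks at once. For complex matrices and
$G(X)=e^{-s\tr X}$ we can also say exactly what happens in each fixed rank.
Call a measurable function $K\colon\R\to[0,\infty)$ a {\em P\'olya frequency
function of order $r$}\/ (PF$_r$) if $\det[K(y_i-y'_j)]_{i,j=1}^m\ge0$ whenever
$m\le r$, $y_1<\dots<y_m$ and $y'_1<\dots<y'_m$ \cite{Karlin}. We do not
require $K$ to be integrable. PF$_r$ sequences are defined in the same way.

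\begin{theorem}
\label{finite}
Let $f\colon(0,\infty)\to[0,\infty)$ and $r\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is smooth, and \eqref{widder} holds for all $n\ge0$ and
  $0\le k\le r$.
\item[(b)] For every $s>0$, the function $(\det X)^{-(r-1)}e^{-s\tr\varphi(X)}$ is
  completely monotone on the complex hermitian positive-definite $r\times r$
  matrices.
\end{itemize}
If $r\ge2$, they are also equivalent to:
\begin{itemize}
\item[(c)] For every $s>0$, the function $x^{-(r-1)}e^{-s\varphi(x)}$ is the Laplace
  transform of a {\rm PF}$_r$ function vanishing on $(-\infty,0)$.
\end{itemize}
\end{theorem}

Thus each new layer of Widder's inequalities corresponds to one more row and
column. The case $r=1$ is the classical characterization of Bernstein functions.

\bigskip

{\bf Remarks.}
1. The individual factors in Theorem~\ref{chains} need not be completely
monotone, and their order matters. On real $2\times2$ matrices,
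$\det(X)^{-1/2}\det(X+I)^{-a}$ is completely monotone for every $a>0$, while
$\det(X)^{-a}\det(X+I)^{-1/2}$ is not for $0<a<1/2$. Arbitrarily small exponents
are outside the reach both of Theorem~\ref{gindikin} applied factor by factor and
of Wei's recent theorem \cite{Wei} on large negative powers of hyperbolic
polynomials.

2. When $g(0+)=1$, the functions $g$ of Theorem~\ref{chains}(ii) are the Laplace
transforms of Thorin's generalized gamma convolutions \cite{Bondesson}. The
theorem determines which of these laws have a matrix version, in the sense in
which the Wishart law is a matrix version of the gamma law. (For a different,
infinitely divisible, matrix analogue see \cite{PerezAbreu}. For $r=d=2$ the
question is one of log-concavity, a property studied for self-decomposable laws in
\cite{Yamazato}.) Similarly, Theorem~\ref{subordination} and scaling show that
the analogue of a stable law, $\Delta(X)^{-\alpha}\exp(-\tr X^\gamma)$ with
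$0<\gamma<1$, is completely monotone exactly for $\alpha\ge(r-1)d/2$.

3. The class in Theorem~\ref{finite}(a) was studied by Pedersen
\cite{Pedersen}; see also \cite{KP}, and see \cite{BondessonSimon} for another
truncation of Widder's conditions. For $r\ge2$, condition (a) says that $\varphi$
is a Bernstein function with an $(r-1)$-times monotone L\'evy density. Condition
(c) says that the $(r-1)$-fold integral of the law of the associated subordinator is
PF$_r$ at all times. For $r=2$, the implication (a)$\Rightarrow$(c) can be
deduced from the closure of log-concave distribution functions under convolution
\cite{BMP}.

\bigskip

We first prove the positive halves of Theorems~\ref{subordination} and
\ref{chains} in a single lemma. Two further lemmas give the converses. The proof
of Theorem~\ref{finite} is independent of these and uses Pad\'e approximants.
We need three standard facts.

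\begin{itemize}
\item[(F1)] A function on a translate of $\Omega$ is completely monotone if and only if it
equals $\int e^{-\ip XY}d\mu(Y)$ for a nonnegative measure $\mu$ on
$\overline\Omega$ (the Bernstein--Hausdorff--Widder--Choquet theorem; see
\cite{ScottSokal}). The class is closed under products, convergent positive
mixtures, finite pointwise limits and linear automorphisms of $\Omega$.

\item[(F2)] A function that is real-analytic on $\Omega-tI$ ($t\ge0$) and completely
monotone on $\Omega$ is completely monotone on $\Omega-tI$. To see this, apply on
each line parallel to $I$ the theorem that the Laplace transform of a nonnegative
measure is singular at its abscissa of convergence \cite[Chapter~II]{Widder41}.

\item[(F3)] If $\alpha\ge(r-1)d/2$ and $B\in\overline\Omega$, then
$\Delta(X)^{-\alpha}\exp\ip B{X^{-1}}$ is completely monotone on $\Omega$. This is
the existence of the noncentral Wishart law \cite{CKMT,Mayerhofer}. Indeed, by (F1)
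one may assume $B=I$ and $\alpha>(r-1)d/2$. Then $e^{\tr Z}$ is a positive series in
the spherical polynomials $\Phi_{\mathbf m}(Z)$, and
$\Delta(X)^{-\alpha}\Phi_{\mathbf m}(X^{-1})$ is the Laplace transform of a positive
multiple of $\Delta(Y)^{\alpha-(\dim V)/r}\Phi_{\mathbf m}(Y)$ on $\Omega$
\cite[Chapters~XI and XII]{FK}.
\end{itemize}

The idea of the first lemma is to invert about the last point $T_N$. The other
factors then form a shorter product of the same type, in the same order. In rank
one this is the familiar expansion of a sum of gamma variables as a mixture of
gamma variables \cite{RobbinsPitman}.

\begin{lemma}
\label{inversion}
Let $T_1<\dots<T_N$, $a_j\in\R$ and $B_j\in\overline\Omega$, and put
$A_j=a_1+\dots+a_j$. Suppose that for each $j$, either
\begin{itemize}
\item[(1)] $A_j\ge(r-1)d/2$, or
\item[(2)] $a_i\in\{0,d/2,d,\dots\}$ and $B_i=0$ for all $i\le j$.
\end{itemize}
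Then
\[
  \Phi(X)\;=\;\prod_{j=1}^N\Delta(X+T_j)^{-a_j}\exp\ip{B_j}{(X+T_j)^{-1}}
\]
is completely monotone on $\Omega-T_1$.
\end{lemma}

\proof
We use induction on $N$. If (2) holds for $j=N$, every factor is completely
monotone by Theorem~\ref{gindikin}. So suppose $A_N\ge(r-1)d/2$. If $N=1$ the
assertion is (F3). If $N\ge2$, put
\[
  Z=(X+T_N)^{-1},\qquad S_j=T_N-T_j\in\Omega\quad(j<N).
\]
Then $X+T_j=Z^{-1}-S_j$. Since inversion reverses order on $\Omega$,
\begin{equation}
  0<Z<S_1^{-1}<\dots<S_{N-1}^{-1}\qquad\text{for } X\in\Omega-T_1 .
  \label{order}
\end{equation}
Let $U_S$ denote the quadratic representation, so that $U_SX=SXS$ for matrices.
For $S\in\Omega$ it is a self-adjoint automorphism of $\Omega$. When
$0<Z<S^{-1}$ we have
\[
  \Delta(Z^{-1}-S)=\frac{\Delta(S)\,\Delta(S^{-1}-Z)}{\Delta(Z)}\,,\qquad
  (Z^{-1}-S)^{-1}=U_{S^{-1}}(S^{-1}-Z)^{-1}-S^{-1}.
\]
Both identities are clear for $S=I$, and the substitution $Z=U_{S^{-1/2}}Z_0$
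reduces them to that case. Consequently, for some constant $c>0$,
\[
  \Phi(X)\;=\;c\,\Delta(X+T_N)^{-A_N}\,e^{\ip{B_N}Z}\,\widetilde\Phi(-Z),
\]
where
\[
  \widetilde\Phi(X)\;=\;\prod_{j<N}\Delta(X+S_j^{-1})^{-a_j}
     \exp\ip{U_{S_j^{-1}}B_j}{(X+S_j^{-1})^{-1}}.
\]
By \eqref{order} and the induction hypothesis, $\widetilde\Phi$ is completely
monotone on $\Omega-S_1^{-1}$, and this set contains $-Z$. Let $\mu$ be its
representing measure. Then
\[
  \Phi(X)\;=\;c\int_{\overline\Omega}\Delta(X+T_N)^{-A_N}
     \exp\ip{B_N+Y}{(X+T_N)^{-1}}\,d\mu(Y),
\]
and each integrand is completely monotone by (F3).
\qed

For the converses we lower the rank. The step is analogous to the removal of a
pole from the generating function of a P\'olya frequency sequence \cite{ASW}.
Let $r\ge2$. The Peirce decomposition with respect to a primitive idempotent
writes $X\in V$ as $(\xi,v,X')$. Here $\xi\in\R$, the vector $v$ lies in a space of
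dimension $(r-1)d$, and $X'$ lies in a simple subalgebra $V'$ of rank $r-1$. The
Peirce constant of $V'$ is again $d$ (its value is immaterial in rank one). Let
$\Omega'$ and $\Delta'$ be the cone and determinant of $V'$. We recall the two
Schur-complement formulae \cite[Sections~IV.4 and VI.3]{FK}:
\begin{equation}
  \Delta(X)\;=\;\bigl(\xi-\omega_{X'}(v)\bigr)\Delta'(X')\;=\;\xi\,\Delta'(X^\sharp).
  \label{schur}
\end{equation}
In the first, $X'\in\Omega'$, and $\omega_{X'}$ is a positive-definite quadratic
form whose determinant is a constant times $\Delta'(X')^{-d}$. In the second,
$\xi>0$, the difference $X^\sharp-X'\in V'$ depends only on $(\xi,v)$, and
$X\in\Omega$ if and only if $X^\sharp\in\Omega'$. For matrices,
$\omega_{X'}(v)=v^*X'^{-1}v$ and $X^\sharp=X'-vv^*/\xi$. For $\epsilon>0$, the map
\[
  X\;\mapsto\;X_\epsilon=(\epsilon\xi,\sqrt\epsilon\,v,X')
\]
is an automorphism of $\Omega$, and $\Delta(X_\epsilon)=\epsilon\Delta(X)$.

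\begin{lemma}
\label{reduction}
Let $r\ge2$ and $a>0$, and let $\Delta^{-a}H$ be completely monotone on $\Omega$.
Suppose there are constants $\gamma_\epsilon>0$ such that
$H(X_\epsilon)/\gamma_\epsilon\to H_0(X')$ as $\epsilon\downarrow0$, for every
$X\in\Omega$. Then $(\Delta')^{-(a-d/2)}H_0$ is completely monotone on $\Omega'$.
\end{lemma}

\proof
Put $L=(\Delta')^{-a}H_0$. Letting $\epsilon\downarrow0$, we see from (F1) and
\eqref{schur} that $(\xi-\omega_{X'}(v))^{-a}L(X')$ is completely monotone on
$\Omega$. Since $a>0$, repeated application of $-\partial/\partial\xi$ shows that
so is $(\xi-\omega_{X'}(v))^{-b}L(X')$ for some $b>(r-1)d/2$. Take its Laplace
representation, set $\xi=1$ and continue analytically to imaginary $v$. This gives
\[
  \bigl(1+\omega_{X'}(v)\bigr)^{-b}L(X')
  \;=\;\int_{\overline\Omega}e^{-\eta-i\ip vu-\ip{X'}{Y'}}\,d\mu(\eta,u,Y').
\]
Integrate over $v$ against $e^{-\sigma\ip vv}$, with $\sigma>0$. A Gaussian has a
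positive Fourier transform, so the result is completely monotone in $X'$. As
$\sigma\downarrow0$, it converges to a positive constant times
$\Delta'(X')^{d/2}L(X')$.
\qed

When there is no pole to remove, we use the following test instead.

\begin{lemma}
\label{ranktwo}
Let $r\ge2$, let $g>0$, and suppose that $\Delta(g(X))$ is completely monotone on
$\Omega$. Then $g$ is completely monotone. Moreover, for every $b>0$ the function
\begin{equation}
  x\;\mapsto\;g'(x)g'(b)+\frac d2\,\frac{g'(x)g(b)-g(x)g'(b)}{b-x}
  \label{test}
\end{equation}
is completely monotone on $(0,b)$.
\end{lemma}

\proof
Fix a Jordan frame $c_1,\dots,c_r$, and take $X=xc_1+bc_2+v+c_3+\dots+c_r$ with $v$
in the $d$-dimensional Peirce space $V_{12}$. Setting $v=0$ gives the first
assertion. Normalize the scalar product on $V_{12}$ by $|v|^2=\frac12\ip vv$. For
$x<b$, the eigenvalues of $X$ are
\[
  x-\frac{|v|^2}{b-x}+O(|v|^4),\qquad b+\frac{|v|^2}{b-x}+O(|v|^4),\qquad 1,\dots,1.
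\]
Hence the operator $\partial_x\partial_b-\frac14\nabla_v^2$, applied to
$\Delta(g(X))$ at $v=0$, gives $g(1)^{r-2}$ times \eqref{test}. On the other hand,
$\ip XY=xy_1+by_2+2v\cdot u+y_3+\dots+y_r$, where $y_i$ and $u$ are the corresponding
components of $Y$. So the operator multiplies the representing measure by
$y_1y_2-|u|^2$, which is nonnegative on $\overline\Omega$.
\qed

\proofof{Theorem~\ref{subordination}}
(a)$\Rightarrow$(b): By (F1) it suffices to treat $G(X)=e^{-\ip XY}$ with
$Y\in\overline\Omega$, and a finitely supported measure
$\rho=\sum_j\rho_j\delta_{t_j}$. We may take $0=t_1<\dots<t_N$, allowing $\rho_1=0$.
Since $x/(x+t)=1-t/(x+t)$, the function \eqref{composite} is a positive constant times
\[
  e^{-C\ip XY}\,\Delta(X)^{-\alpha}\prod_{j=1}^N\exp\ip{\rho_jt_jY}{(X+t_jI)^{-1}}.
\]
Now apply Lemma~\ref{inversion} with $T_j=t_jI$, $a_1=\alpha$ and $a_2=\dots=a_N=0$.

(b)$\Rightarrow$(c) is immediate.

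(c)$\Rightarrow$(a): Take $G(X)=e^{-s\ip XY}$ with $Y\in\overline\Omega$. The function
\eqref{composite} is nonincreasing for the order on $\Omega$. Taking logarithms,
dividing by $s$ and letting $s\to\infty$, we find that $\ip{\varphi(X)}Y$ is
nondecreasing. So $\varphi$ is monotone on real symmetric matrices of all sizes, and
therefore on complex hermitian ones. By L\"owner's theorem, a positive function with
this property has $\varphi(x)/x$ of the form \eqref{stieltjes}
\cite[Chapters~6 and 12]{SSV}.

It remains to prove optimality. Let $f$ be Stieltjes, and suppose that
$\Delta^{-\alpha}e^{-s\tr\varphi}$ is completely monotone for all $s>0$, with
$\alpha<(r-1)d/2$. A positive completely monotone function cannot tend to zero along
$X=\epsilon I$ as $\epsilon\downarrow0$. Hence $\alpha\ge0$, and so $r\ge2$. If
$\alpha>0$, then Lemma~\ref{reduction} applies with $\gamma_\epsilon=1$, because
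$\varphi$ is continuous on $[0,\infty)$. It gives the same situation with
$(r,\alpha)$ replaced by $(r-1,\alpha-d/2)$. After finitely many steps we must
therefore reach $\alpha=0$ and $r\ge2$. Lemma~\ref{ranktwo}, with $g=e^{-s\varphi}$,
then gives
\[
  s\,\varphi'(x)\varphi'(b)+\frac d2\,\frac{\varphi'(b)-\varphi'(x)}{b-x}\;\ge\;0
  \qquad(0<x<b).
\]
Letting $s\downarrow0$ shows that $\varphi$ is convex. It is concave by
\eqref{stieltjes}, so it is affine.
\qed

\proofof{Theorem~\ref{chains}}
{\em Sufficiency.}\/ In (i), if $A_j<(r-1)d/2$, then $A_1,\dots,A_j$ are all
multiples of $d/2$. So Lemma~\ref{inversion} applies with all $B_j=0$. In (ii) we have
\[
  g(x)\;=\;g(1)\exp\Bigl(-C(x-1)-\int\log\frac{x+t}{1+t}\,d\rho(t)\Bigr).
\]
For a positive integer $m$, let $\rho_m$ be the image of $\rho|_{[0,m]}$ under
$t\mapsto\lceil mt\rceil/m$. This measure has finite support, and its distribution
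function takes values in $\W_r$. The corresponding function $\Delta(g_m(X))$ is
therefore completely monotone by (i). Since $|\log\frac{x+t}{1+t}|$ is nonincreasing
in $t$, dominated convergence gives $g_m\to g$, and (F1) finishes the argument.

\medskip
{\em Necessity in}\/ (i). We use induction on $r$, together with the inclusion
$\frac d2+\W_{r-1}\subseteq\W_r$. There is nothing to prove for $r=1$. For $r\ge2$,
we discard zero exponents and translate, so that $a_1>0$ and $T_1=0$. Apply
Lemma~\ref{reduction} to $H(X)=\prod_{j\ge2}\Delta(X+T_j)^{-a_j}$, with
$\gamma_\epsilon=1$. By the second formula in \eqref{schur}, the function
\[
  \Delta'(X')^{-(a_1-d/2)}\prod_{j\ge2}\Delta'(X'+T_j^\sharp)^{-a_j}
\]
is completely monotone on $\Omega'$. It cannot tend to zero at the origin, so
$a_1\ge d/2$. Furthermore $0<T_2^\sharp<\dots<T_N^\sharp$. Indeed,
$T_j-(0,0,T_j^\sharp)\in\overline\Omega$ implies
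$T_{j+1}-(0,0,T_j^\sharp)\in\Omega$, that is, $T_{j+1}^\sharp>T_j^\sharp$. The
induction hypothesis now gives $A_j-d/2\in\W_{r-1}$ for all $j$.

\medskip
{\em Necessity in}\/ (ii). We again use induction on $r$, and may assume $r\ge2$ and
$\rho\ne0$. If $t_0$ is the least point of the support of $\rho$, then $\Delta(g(X))$
extends real-analytically to $\Omega-t_0I$. By (F2) and a translation, we may assume
$t_0=0$. Put $a=\rho(\{0\})$, so that $xf(x)\to a$ as $x\downarrow0$.

We claim that $a\ge d/2$. If not, choose $b>0$ with $bf(b)<d/2$. By
Lemma~\ref{ranktwo}, the function $pg'+qg$ is completely monotone on $(0,b)$, where
\[
  p(x)=\frac{d}{2(b-x)}-f(b),\qquad q(x)=\frac{d\,f(b)}{2(b-x)}\,.
\]
Note that $p(0)>0$. Substitute $x=x_0-z$, and let $g_n,p_n,q_n$ be the Taylor
coefficients of $g,p,q$ in $z$. Then $g_n\ge0$. Put $R=2x_0$, and take $x_0>0$ so
small that
\[
  p_0>0,\qquad \sum_{n\ge1}|p_n|R^n\le\frac{p_0}2,\qquad M:=\sum_{n\ge0}|q_n|R^n<\infty .
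\]
The coefficient of $z^n$ in $pg'+qg$ is nonnegative. Therefore
\[
  p_0(n+1)g_{n+1}\;\le\;\sum_{j=1}^n|p_j|\,(n-j+1)g_{n-j+1}+\sum_{j=0}^n|q_j|\,g_{n-j}.
\]
Multiplying by $R^n$ and summing over $n\le m$ gives
\[
  \frac{p_0}2\sum_{n\le m}(n+1)g_{n+1}R^n\;\le\;M\sum_{n\le m}g_nR^n,
\]
and hence $\sum_{n\le m}(n-2MR/p_0)\,g_nR^n\le0$ for every $m$. This forces
$\sum g_nR^n<\infty$. So $g$ continues analytically to a neighborhood of $x=0$, with
$g(0)>0$. Then $f=-g'/g$ also continues analytically there, and is real on the real
axis. By the Stieltjes inversion formula, $\rho$ vanishes near $0$. This contradicts
$t_0=0$ and proves the claim.

Now write $g(x)=x^{-a}h(x)$. Since $xh'(x)/h(x)\to0$ as $x\downarrow0$, we have
$h(\epsilon x)/h(\epsilon)\to1$ locally uniformly in $x>0$. As $\epsilon\downarrow0$,
the $r-1$ largest eigenvalues of $X_\epsilon$ tend to those of $X'$, and the smallest
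is asymptotic to $\epsilon\Delta(X)/\Delta'(X')$. Hence
$\Delta(h(X_\epsilon))/h(\epsilon)\to\Delta'(h(X'))$. By Lemma~\ref{reduction},
$\Delta'(\tilde g(X'))$ is completely monotone on $\Omega'$, where
$\tilde g(x)=x^{d/2}g(x)$. The function $-\tilde g'/\tilde g$ is Stieltjes, with
measure $\rho-\frac d2\delta_0\ge0$. The induction hypothesis gives
$\rho([0,t])-d/2\in\W_{r-1}$ for all $t\ge0$.
\qed

We turn to Theorem~\ref{finite}. Its core is a statement about sequences. From now
on we write $(\delta u)_n=u_n-u_{n+1}$. A power series $E(z)=\sum_{n\ge0}e_nz^n$ is
called PF$_r$ if its coefficient sequence, extended by $e_n=0$ for $n<0$, is PF$_r$.

\begin{lemma}
\label{sequences}
Let $\psi(z)=\sum_{n\ge1}\nu_nz^n$, where $\nu_n\to0$ and $(\delta^k\nu)_n\ge0$ for all
$n\ge1$ and $0\le k\le r-1$. Then $(1-z)^{-(r-1)}e^{\psi(z)}$ is {\rm PF}$_r$.
\end{lemma}

The proof uses some classical Pad\'e algebra \cite{BGM}, which we set out first.
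For a series $E$ with $e_0=1$ and for $n,m\ge0$, put
\[
  D_{n,m}=\det(e_{n+i-j})_{i,j=1}^m,\qquad
  \varepsilon_{n,m}=D_{n+1,m+1}/D_{n,m}.
\]
Thus $D_{n,0}=D_{0,m}=1$. If $D_{n,m}\ne0$, there is a unique pair of polynomials
$P_{n,m},Q_{n,m}$, of degrees at most $n$ and $m$, with $Q_{n,m}(0)=1$ and
$Q_{n,m}E-P_{n,m}=O(z^{n+m+1})$. Cramer's rule gives
\begin{equation}
  Q_{n,m}E-P_{n,m}\;=\;(-1)^m\varepsilon_{n,m}\,z^{n+m+1}+O(z^{n+m+2}).
  \label{pade}
\end{equation}
Let $m\ge1$ and suppose that the determinants involved are nonzero. Then
\eqref{pade} and uniqueness yield the Frobenius recurrences
\begin{equation}
  P_{n+1,m}=P_{n,m}+\gamma zP_{n,m-1},\qquad
  Q_{n+1,m}=Q_{n,m}+\gamma zQ_{n,m-1},\qquad
  \gamma=\frac{\varepsilon_{n,m}}{\varepsilon_{n,m-1}}\,.
  \label{frobenius}
\end{equation}

Next suppose that $E$ depends on a parameter $s$, with $\dot E=\psi E$ for a formal
series $\psi$ without constant term. (The dot denotes $\partial/\partial s$.)
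Wherever $D_{n,m}\ne0$, we have
\begin{equation}
  \dot\varepsilon_{n,m}\;=\;(-1)^m\,[z^{n+m+1}]\;P_{n,m}Q_{n,m}\psi .
  \label{flow}
\end{equation}
To see this, drop the subscripts and put $R=QE-P$. Then
\[
  Q\dot R\;=\;(\dot QP-Q\dot P)+(\dot Q+Q\psi)R+PQ\psi .
\]
On the right, the first term has degree at most $n+m$ and the second is
$O(z^{n+m+2})$. Comparing coefficients of $z^{n+m+1}$ gives \eqref{flow}.

\proofof{Lemma~\ref{sequences}}
The PF$_r$ property survives coefficientwise limits. The sequence $\nu$ is recovered
from $\delta^{r-1}\nu$ by taking tail sums $r-1$ times. By truncating
$\delta^{r-1}\nu$, we may therefore assume that $\psi$ is a polynomial. It then
suffices to treat
\[
  E_s(z)\;=\;e^{s\psi(z)}\prod_{i=1}^r\frac1{1-\kappa_iz}\,,\qquad 0\le s\le1,
\]
where $\kappa_1>\dots>\kappa_{r-1}>1>\kappa_r>0$. At the end we set $s=1$ and let
$\kappa_1,\dots,\kappa_{r-1}\to1$ and $\kappa_r\to0$.

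Call $s$ {\em good}\/ if $D_{n,m}(s)>0$ for all $n\ge0$ and $m\le r$. The value $s=0$
is good, because $D_{n,m}(0)$ is the Schur polynomial
$s_{(n^m)}(\kappa_1,\dots,\kappa_r)$. For every $\eta>0$, the residue theorem gives
\[
  e_n(s)=\sum_{i=1}^r b_i\,e^{s\psi(1/\kappa_i)}\kappa_i^n+O(\eta^n)
\]
uniformly in $s$, with constants $b_i\ne0$. By the Cauchy--Binet formula,
\[
  D_{n,m}(s)\;=\;\bigl(C_m+o(1)\bigr)\prod_{i=1}^m e^{s\psi(1/\kappa_i)}\kappa_i^n
  \qquad(n\to\infty)
\]
uniformly in $s$, with $C_m\ne0$. Taking $s=0$ shows that $C_m>0$. Thus only finitely
many determinants can ever fail to be positive, and the good values form an open
subset of $[0,1]$.

Let $s$ be good and $m\le r-1$. We show that $\dot\varepsilon_{n,m}\ge0$. The constants
$\gamma$ in \eqref{frobenius} are positive. Since $P_{0,m}=1$ and
$P_{n,0}=\sum_{i\le n}e_iz^i$, the first recurrence shows that every $P_{n,m}$ has
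nonnegative coefficients. For the denominators, let $\mathcal K_m$ be the closed
convex cone spanned by
\[
  (1-z)^j(-z)^{m-j},\qquad 0\le j\le m .
\]
We prove by induction on $m$ that $Q_{n,m}\in\mathcal K_m$. This is clear for $m=0$.
For $m\ge1$, the second recurrence and the induction hypothesis give
$Q_{n,m}-Q_{n',m}\in\mathcal K_m$ for all $n'>n$. The function $E_s$ is meromorphic
with exactly $m$ poles in $|z|<1/\kappa_{m+1}$. So the theorem of de Montessus de
Ballore \cite[Section~6.2]{BGM} gives
\[
  \lim_{n'\to\infty}Q_{n',m}\;=\;\prod_{i=1}^m(1-\kappa_iz)
  \;=\;\prod_{i=1}^m\bigl[(1-z)+(\kappa_i-1)(-z)\bigr]\;\in\;\mathcal K_m .
\]
Hence $Q_{n,m}\in\mathcal K_m$. Finally, for $l\ge m+1$ and $0\le j\le m$,
\begin{equation}
  (-1)^m\,[z^l]\;(1-z)^j(-z)^{m-j}\psi\;=\;(\delta^j\nu)_{l-m},
  \label{differences}
\end{equation}
which is nonnegative by hypothesis. Since $\deg P_{n,m}\le n$, formula \eqref{flow}
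involves only the coefficients of $Q_{n,m}\psi$ with $l\ge m+1$. Therefore
$\dot\varepsilon_{n,m}\ge0$.

Each $D_{n,m}$ with $m\le r$ is a product of numbers $\varepsilon_{n',m'}$ with
$m'\le r-1$. So it is nondecreasing on any interval of good values, and there can be
no first value of $s$ that is not good. Thus every $s\in[0,1]$ is good.

Now consider the matrix $(e_{i-j})_{i\ge0,\;0\le j<r}$. For each $m\le r$, its minors on
the first $m$ columns and $m$ consecutive rows are the positive numbers $D_{n,m}$. By
Fekete's lemma \cite[Lemma~2.1]{Pinkus}, the minors on the first $m$ columns and any $m$
rows are then positive. For $m=r$ this says that
\[
  s_\lambda[E]\;:=\;\det(e_{\lambda_i-i+j})_{i,j=1}^r\;>\;0
\]
for every partition $\lambda$ with at most $r$ parts. Any Toeplitz minor of order at
most $r$ is zero or a skew Schur function with at most $r$ rows. By the
Littlewood--Richardson rule \cite[Chapter~I]{Macdonald}, it is a nonnegative
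combination of these $s_\lambda[E]$.
\qed

\proofof{Theorem~\ref{finite}}
Put $g_s(x)=x^{-(r-1)}e^{-s\varphi(x)}$, so that the function in (b) is $\det g_s(X)$.
When $f$ is real-analytic, fix $c>0$ and put $f_n=(-c)^nf^{(n)}(c)/n!$. As in
\cite{Sokal}, Leibniz's rule gives
\begin{equation}
  (\delta^kf)_n\;=\;\frac{c^n\,F_{n,k}(c)}{(n+k)!}\,.
  \label{sokal}
\end{equation}
Moreover,
\begin{equation}
  E_s(z):=\frac{g_s(c(1-z))}{g_s(c)}=\frac{e^{s\psi(z)}}{(1-z)^{r-1}}\,,
  \label{taylor}
\end{equation}
where $\psi(z)=\varphi(c)-\varphi(c(1-z))$ has coefficients $\nu_{n+1}=c\,(\delta f)_n$.

We shall also use the Cauchy identity \cite[Chapter~I]{Macdonald}. For $E$ holomorphic
in the unit disc and an $r\times r$ matrix $Z$ with $\|Z\|<1$, it reads
\begin{equation}
  \det E(Z)\;=\;\sum_{\ell(\lambda)\le r}s_\lambda[E]\;s_\lambda(Z).
  \label{cauchy}
\end{equation}
Here $s_\lambda(Z)$ is a positive multiple of $\tr(\Pi_\lambda Z^{\otimes|\lambda|})$ for
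an orthogonal projection $\Pi_\lambda$. So at a positive-semidefinite $Z$, all its
derivatives in positive-semidefinite directions are nonnegative. It follows that
\begin{equation}
  \parbox{0.8\textwidth}{if $E$ is PF$_r$, then $X\mapsto\det E(I-X/c)$ satisfies the
  inequalities of complete monotonicity on $0<X<cI$.}
  \label{local}
\end{equation}

(a)$\Rightarrow$(b): The function $f$ is completely monotone, hence holomorphic in the
right half-plane. By \eqref{sokal}, the sequence $\nu$ is summable and satisfies the
hypotheses of Lemma~\ref{sequences}. So $E_s$ is PF$_r$. Now apply \eqref{local} with
$c$ arbitrarily large.

(b)$\Rightarrow$(a): Restriction to diagonal matrices shows that $g_s$ is completely
monotone. In particular, $f$ is real-analytic. Put $X=c(I-Z)$, with $0<Z<I$, in the
Laplace representation of $\det g_s(X)$, and average over unitary conjugations of $Z$.
The character expansion
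\[
  \int_{U(r)}e^{\tr(uZu^*Y)}\,du\;=\;\sum_{\ell(\lambda)\le r}
  w_\lambda\,s_\lambda(Z)s_\lambda(Y),\qquad w_\lambda>0,
\]
together with \eqref{cauchy}, shows that $s_\lambda[E_s]\ge0$. In particular
$D_{n+1,r}(s)\ge0$ for all $n\ge0$ and $s>0$. At $s=0$ we have
\[
  D_{n,r-1}=1,\qquad P_{n,r-1}=1,\qquad Q_{n,r-1}=(1-z)^{r-1},\qquad\varepsilon_{n,r-1}=0 .
\]
So \eqref{flow} and \eqref{differences} give
\[
  0\;\le\;\dot\varepsilon_{n,r-1}(0)\;=\;(\delta^{r-1}\nu)_{n+1}\;=\;c\,(\delta^rf)_n .
\]
This proves the inequalities with $k=r$.

For $k<r$, it follows that $(\delta^kf)_n$ is eventually monotone in $n$, and hence
eventually of one sign. By Pringsheim's theorem, $\sum f_nz^n$ converges to
$f(c(1-z))$ for $0\le z<1$. Since $g_1$ is nonincreasing, we have
$0\le\varphi(x)\le\varphi(1)+(r-1)\log(1/x)$ for $x\le1$. So $(1-z)\psi(z)\to0$ as
$z\uparrow1$. If $r\ge2$, the sequence $\delta f$ has a limit in $[-\infty,\infty]$,
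and by Abel's theorem this limit is $0$. Taking tail sums then gives $\delta^kf\ge0$
for $k=r-1,\dots,1$. Thus, for every $r\ge1$, the sequence $f_n$ is nonincreasing. Its
limit equals $\lim_{z\uparrow1}(1-z)f(c(1-z))\ge0$, so $f_n\ge0$. Since $c$ was
arbitrary, \eqref{sokal} gives (a).

(a)$\Rightarrow$(c): Here $r\ge2$. Since $\varphi$ is a Bernstein function,
$e^{-s\varphi}$ is completely monotone. Hence $g_s$ is the Laplace transform of a
nondecreasing right-continuous function $K$ that vanishes on $(-\infty,0)$. We have
seen that the sequence
\[
  [z^n]\;c\,g_s(c(1-z))\;=\;\int_0^\infty c\,e^{-cy}\frac{(cy)^n}{n!}\,K(y)\,dy
  \qquad(n\ge0),
\]
extended by zero, is PF$_r$. It converges to $K(y)$ when $c\to\infty$ and $n/c\to y$,
provided $y\ne0$ is a continuity point of $K$. So $\det[K(y_i-y'_j)]\ge0$ whenever all
the differences are such points. Right-continuity removes this restriction.

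(c)$\Rightarrow$(b): Let $g_s$ be the Laplace transform of the PF$_r$ function $K$. Since
$r\ge2$, the function $K$ is log-concave. So it is continuous except at two points at
most, and it is $O(e^{\eta y})$ for every $\eta>0$. The series
$E^{(c)}(z)=c^{-1}\sum_{n\ge0}K(n/c)z^n$ is PF$_r$. By dominated convergence,
$E^{(c)}(1-x/c)\to g_s(x)$ as $c\to\infty$, locally uniformly in
$\operatorname{Re}x>0$. Therefore $\det E^{(c)}(I-X/c)\to\det g_s(X)$ together with all
derivatives, and \eqref{local} gives (b).
\qed

We close with two questions that these arguments leave open. First, the proof of
Theorem~\ref{finite} relies on Toeplitz determinants, and so on $d=2$. For other $d$ it
is natural to ask whether the exact condition is monotonicity of the L\'evy density of
the possibly fractional order $(r-1)d/2$. We have proved only that complete
monotonicity of this density suffices. Second, Lemma~\ref{inversion} needs the $T_j$ to
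be totally ordered. We do not know whether
$\Delta(X)^{-(r-1)d/2}\prod_j\Delta(X+T_j)^{-a_j}$ is completely monotone for arbitrary
$T_j\in\Omega$ and $a_j\ge0$.

\begin{thebibliography}{99}
\small

\bibitem{ASW} M. Aissen, I.J. Schoenberg and A.M. Whitney, On the generating functions of
totally positive sequences I, J. Analyse Math. {\bf 2}, 93--103 (1952).

\bibitem{BGM} G.A. Baker, Jr. and P. Graves-Morris, {\em Pad\'e Approximants}, 2nd ed.
(Cambridge University Press, 1996).

\bibitem{BMP} R.E. Barlow, A.W. Marshall and F. Proschan, Properties of probability
distributions with monotone hazard rate, Ann. Math. Statist. {\bf 34}, 375--389 (1963).

\bibitem{Bondesson} L. Bondesson, {\em Generalized Gamma Convolutions and Related Classes
of Distributions and Densities}, Lecture Notes in Statistics 76 (Springer, 1992).

\bibitem{BondessonSimon} L. Bondesson and T. Simon, Stieltjes functions of finite order
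and hyperbolic monotonicity, arXiv:1604.05267.

\bibitem{CKMT} C. Cuchiero, M. Keller-Ressel, E. Mayerhofer and J. Teichmann, Affine
processes on symmetric cones, arXiv:1112.1233.

\bibitem{FK} J. Faraut and A. Kor\'anyi, {\em Analysis on Symmetric Cones}
(Oxford University Press, 1994).

\bibitem{Gindikin} S.G. Gindikin, Invariant generalized functions in homogeneous domains,
Funct. Anal. Appl. {\bf 9}, 50--52 (1975).

\bibitem{Karlin} S. Karlin, {\em Total Positivity} (Stanford University Press, 1968).

\bibitem{KP} S. Koumandos and H.L. Pedersen, On generalized Stieltjes functions,
arXiv:1706.00606.

\bibitem{LetacMassam} G. Letac and H. Massam, The Laplace transform
$(\det s)^{-p}\exp\tr(s^{-1}w)$ and the existence of non-central Wishart distributions,
arXiv:1108.2849.

\bibitem{Macdonald} I.G. Macdonald, {\em Symmetric Functions and Hall Polynomials},
2nd ed. (Oxford University Press, 1995).

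\bibitem{Mayerhofer} E. Mayerhofer, On Wishart and non-central Wishart distributions on
symmetric cones, arXiv:1709.08045.

\bibitem{Pedersen} H.L. Pedersen, Pre Stieltjes functions, Mediterr. J. Math. {\bf 8}
(2011).

\bibitem{PerezAbreu} V. P\'erez-Abreu and R. Stelzer, A class of infinitely divisible
multivariate and matrix gamma distributions and cone-valued generalised gamma
convolutions, arXiv:1201.1461.

\bibitem{Pinkus} A. Pinkus, {\em Totally Positive Matrices}
(Cambridge University Press, 2010).

\bibitem{RobbinsPitman} H. Robbins and E.J.G. Pitman, Application of the method of mixtures
to quadratic forms in normal variates, Ann. Math. Statist. {\bf 20}, 552--560 (1949).

\bibitem{SSV} R.L. Schilling, R. Song and Z. Vondra\v{c}ek, {\em Bernstein Functions},
2nd ed. (De Gruyter, 2012).

\bibitem{ScottSokal} A.D. Scott and A.D. Sokal, Complete monotonicity for inverse powers of
some combinatorially defined polynomials, Acta Math. {\bf 213}, 323--392 (2014),
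arXiv:1301.2449.

\bibitem{Sokal} A.D. Sokal, Real-variables characterization of generalized Stieltjes
functions, Expo. Math. {\bf 28}, 179--185 (2010), arXiv:0902.0065.

\bibitem{Wei} D. Wei, Riesz kernels of hyperbolic polynomials: positivity, admissible
exponents and Jordan rigidity, arXiv:2609.31592.

\bibitem{Widder38} D.V. Widder, The Stieltjes transform, Trans. Amer. Math. Soc.
{\bf 43}, 7--60 (1938).

\bibitem{Widder41} D.V. Widder, {\em The Laplace Transform}
(Princeton University Press, 1941).

\bibitem{Yamazato} M. Yamazato, On strongly unimodal infinitely divisible distributions,
Ann. Probab. {\bf 10}, 589--601 (1982).

\end{thebibliography}

\end{document}
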